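\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title{Quadratic rationality fields of newforms}
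\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $\gg X^{3/5}$ newforms of weight $2$ and squarefree level at most $X$ have rationality field $\Q(\sqrt5)$.

Using Vojta's truncated height inequality, whose proof was recently announced, we show that this exponent is sharp and that all other quadratic fields together account for $O(X^{7/12+\eps})$ newforms. This yields the conjecture of Cowan and Martin that $100\%$ of quadratic newforms of squarefree level have field $\Q(\sqrt5)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Newforms of weight $2$ with rational coefficients correspond to elliptic curves, and Watkins \cite{Wat} predicted that about $X^{5/6}$ of them have level at most $X$. We study the next case, in which the coefficients of $f$ generate a quadratic field $K_f$.

\begin{definition}
Let $\cF(X)$ be the set of newforms $f$ of weight $2$, trivial character, and squarefree level $N_f\leqslant X$ with $[K_f:\Q]=2$. Let $\cF_D(X)$ be the subset for which $K_f$ has discriminant $D$.
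\end{definition}

Cowan and Martin \cite[Conjectures 1.1 and 1.2]{CM1} conjectured that
\begin{equation}\label{eq:conj}
\#\cF(X)\ll X^{\frac23+\eps}\qquad\text{and}\qquad \lim_{X\to\infty}\frac{\#\cF_5(X)}{\#\cF(X)}=1.
\end{equation}
They also suggested $X^{3/5-\eps}$ as a possible lower bound for $\#\cF(X)$. They proved that $\gg X^{1/3}$ quadratic twist classes with field $\Q(\sqrt5)$ have minimal level, not necessarily squarefree, below $X$ \cite[Prop.\ 1.4]{CM1}. For squarefree level they left open whether $\#\cF(X)$ is even unbounded.

Our first result is the suggested lower bound, without the $\eps$.

\begin{theorem}[Lower bound]\label{thm:lower}
As $X\to\infty$, we have $\#\cF_5(X)\gg X^{\frac35}$.
\end{theorem}

Our second result uses Vojta's truncated height inequality, stated below as Theorem \ref{thm:vojta}. The inequality was conjectured in \cite{Voj}, and its proof is in a recent preprint of OpenAI \cite{OAI}. We use it as a black box. A reader who does not wish to rely on that preprint should regard Theorem \ref{thm:upper} and Corollary \ref{cor:main} as conditional on it. Theorem \ref{thm:lower} does not use it.

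\begin{theorem}[Upper bounds]\label{thm:upper}
For every $\eps>0$,
\[
\#\cF_5(X)\ll_\eps X^{\frac35+\eps}\qquad\text{and}\qquad\sum_{D\neq5}\#\cF_D(X)\ll_\eps X^{\frac7{12}+\eps}.
\]
\end{theorem}

Since $\frac35-\frac7{12}=\frac1{60}$, both statements in \eqref{eq:conj} follow, each with a power saving.

\begin{corollary}\label{cor:main}
We have $\#\cF(X)=X^{\frac35+o(1)}$ and $\#\cF_5(X)/\#\cF(X)=1+O_\eps(X^{-\frac1{60}+\eps})$.
\end{corollary}

The sum in Theorem \ref{thm:upper} is over all real quadratic fields other than $\Q(\sqrt5)$. Coleman's conjecture predicts that only finitely many occur (see \cite[\S3.1]{CM1}), but we do not assume this.

The work closest to Theorem \ref{thm:upper} is that of Jeong, Oh, and Park \cite{JOP}, who deduce Watkins's asymptotic from Vojta's inequality. Their moduli space is a single curve. Ours is an infinite union of surfaces, on which points could accumulate along subvarieties that change with $X$.

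\section{Outline}

A form $f\in\cF(X)$ gives a semistable abelian surface with real multiplication. Write $h_f$ for its Faltings height. Both theorems come from comparing $h_f$ with $N_f$.

For the lower bound we construct a family of such surfaces over the quadric $\Nm\alpha-\Nm\beta=5c^2$, where $\alpha,\beta\in\Z[\sqrt5]$. A box of side $T$ contains $\asymp T^3$ points of the quadric. We control the conductor in this box one prime at a time by congruence conditions, as is done for elliptic curves in \cite{SSW,Cow}. For a positive proportion of points the level is then squarefree and $\ll T^5$.

For the upper bounds we attach to a rational point $x$ of a variety a lattice $L_x$ in its tangent space. Related lattices appear in work of Peyre \cite{Pey} and Pasten \cite{Pas}. At the moduli point of $f$, every sublattice $P$ of rank $r$ satisfies
\begin{equation}\label{eq:key}
-\log\operatorname{covol}(P)\leqslant\log N_f-rh_f+O(\log\log X),
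\end{equation}
uniformly in $K_f$. In the other direction, many congruent rational points force $L_x$ to have a sublattice of small covolume. We show this by applying Vojta's inequality to long tuples of nearby points, an idea used in \cite{JOP} for $\mathbb P^1$ at the real place.

Away from finitely many curves, the number of forms is then governed by the case $r=2$ of \eqref{eq:key}. Roughly, $h_f\geqslant\frac15\log N_f$ for $D=5$ and $h_f\geqslant\frac14\log N_f$ for each fixed $D>5$. These give the exponents $\frac35$ and $\frac12$. Exceptional curves and large discriminants each contribute at most $X^{7/12+\eps}$.

Sections \ref{sec:lattices} and \ref{sec:counting} concern arbitrary varieties. Section \ref{sec:moduli} proves \eqref{eq:key} and the height bounds. Section \ref{sec:quadric} constructs the family, and Section \ref{sec:proofs} proves the theorems.

\section{Tangent lattices}\label{sec:lattices}

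A \emph{lattice} is a free abelian group $L$ of finite rank with a Euclidean norm. Put $\deg L=-\log\operatorname{covol}(L)$. Degree is additive in exact sequences, with the induced norms. We use two consequences of Minkowski's theorems. If $L\ne0$ and $\deg L\geqslant-t$ with $t\geqslant0$, then $L$ has a nonzero vector of norm $\ll e^t$. If $L$ has rank $r$ and is spanned by its vectors of norm at most $R$, then there are $\ll R^re^{\deg L}$ such vectors.

Let $U$ be a smooth irreducible quasiprojective variety over $\Q$. A \emph{model} of $U$ consists of:
\begin{itemize}
\item a smooth projective $V\supseteq U$ such that $\Delta=V\setminus U$ is a normal crossings divisor;
\item an extension of $(V,\Delta)$ with the same properties over some $\Z[1/M]$;
\item continuous norms on $T_V(-\log\Delta)$ at $\infty$ and at the primes dividing $M$.
\end{itemize}
For $x\in U(\Q)$, the fibre of $T_V(-\log\Delta)$ is then a lattice $T^{\log}_x\subset T_xU$. Let $\hgt\geqslant1$ be a logarithmic height for an ample divisor on $V$. Call $p$ \emph{good for $x$} if $p\nmid M$ and $x\bmod p\notin\Delta$. Let $N^{(1)}(x)$ be the sum of $\log p$ over the primes $p\nmid M$ that are not good for $x$.

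For $p\nmid M$, choose \'etale coordinates at $x\bmod p$ in which $\Delta$ is $z_1\cdots z_k=0$, and set
\[
\nu_p(x)=\sum_{i\leqslant k}v_p(z_i(x))\,z_i\frac{\partial}{\partial z_i}\ \in\ T_x^{\log}/pT_x^{\log}.
\]
This vector is zero when $p$ is good. It does not depend on the coordinates, because it is characterized by
\begin{equation}\label{eq:nu}
\langle d\log u,\nu_p(x)\rangle\equiv v_p(u(x))\pmod p
\end{equation}
for all local functions $u$ on the integral model that are invertible off $\Delta$. The same definition applies to points over unramified extensions of $\Q_p$.

\begin{definition}
The \emph{tangent lattice} $L_x$ is generated by $T_x^{\log}$ and the vectors $\tilde\nu_p/p$, where $\tilde\nu_p\in T_x^{\log}$ lifts $\nu_p(x)$.
\end{definition}

\begin{lemma}\label{lem:functor}
Let $\phi:U'\to U$ extend to a morphism $V'\to V$ of models. There is an integer $c\geqslant1$ such that the following hold for all $x'\in U'(\Q)$ and $x=\phi(x')$.
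\begin{enumerate}
\item[(a)] The map $c\,d\phi$ sends $L_{x'}$ into $L_x$ and has bounded norm.
\item[(b)] Suppose $T_{V'}(-\log\Delta')\to\phi^*T_V(-\log\Delta)$ is surjective. Then for each $\partial\in L_x$, the vector $c\,\partial$ has a lift to $L_{x'}$ of norm $\ll\|\partial\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
At all large primes the map of logarithmic tangent bundles is integral, and in case (b) surjective. By \eqref{eq:nu} it sends $\nu_p(x')$ to $\nu_p(x)$. Compactness handles the finitely many other places.
\end{proof}

By resolution of singularities, any finite set of morphisms out of $U'$ extends to some model of $U'$.

\begin{theorem}[{\cite[Thm.\ A]{OAI}; see \cite[Thm.\ 2.2]{JOP}}]\label{thm:vojta}
For every model and every $\eta>0$, all $x\in U(\Q)$ outside some proper closed subset satisfy
\[
h_{K_V+\Delta}(x)\leqslant N^{(1)}(x)+\eta\hgt(x)+O(1).
\]
\end{theorem}

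\begin{lemma}\label{lem:degree}
We have $\deg L_x=N^{(1)}(x)-h_{K_V+\Delta}(x)+O(\hgt(x)^{1/2})$. Hence for every $\eta>0$ we have $\deg L_x\geqslant-\eta\hgt(x)-O(1)$ outside a proper closed subset.
\end{lemma}
\begin{proof}
The degree of $T_x^{\log}$ is $-h_{K_V+\Delta}(x)+O(1)$. Its index in $L_x$ is the product of the $p$ with $\nu_p(x)\neq0$. If $p\nmid M$ is not good and $\nu_p(x)=0$, then $x$ meets $\Delta$ at $p$ with multiplicity at least $p$. These primes satisfy $\sum p\log p\ll\hgt(x)$, and so $\sum\log p\ll\hgt(x)^{1/2}$. The second assertion now follows from Theorem \ref{thm:vojta}.
\end{proof}

\section{Rational points in congruence classes}\label{sec:counting}

In this section $U$ is locally closed in $\A^n$, and $M$ is large enough that this embedding extends over $\Z[1/M]$. If $p$ is good for $x$, then $L_x\otimes\Z_p$ is a direct summand of $\Z_p^n$.

Fix a small $\eps>0$ and a constant $C\geqslant2$, and let $X$ be large. Call $x\in U(\Q)$ \emph{small} if $\hgt(x)\leqslant C\log X$. Only $O(1)$ primes larger than $X^\eps$ fail to be good for a given small point. Implied constants may depend on the model, $\eps$, and $C$.

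\begin{proposition}\label{prop:cluster}
Let $q\leqslant X^C$ be squarefree. Let $\Phi$ be an integer matrix with $n$ columns, at most $n$ rows, and entries in $[0,q]$. Let $S$ be a set of small points such that every prime dividing $q$ is good for every $x\in S$, and $\Phi x\bmod q$ is constant on $S$. Put
\[
L_x^\Phi=\{\partial\in L_x:\Phi\partial\equiv0\bmod q\}.
\]
Then $S$ is a union of $O(1)$ sets $S_j$, each contained in a geometrically irreducible $\Q$-subvariety $Z_j$ of degree $O(1)$, with the following property. Either $Z_j$ is a point, or every $x\in S_j$ is smooth on $Z_j$ and
\begin{equation}\label{eq:cluster}
\deg(L_x^\Phi\cap T_xZ_j)\geqslant-\eps\log X.
\end{equation}
\end{proposition}
\begin{proof}
Let $Z\subseteq U$ be closed and geometrically irreducible, of positive dimension and degree at most $\delta$. Call a subset of $Z$ \emph{degenerate} if it lies on a hypersurface of degree $O_\delta(1)$ that does not contain $Z$. We claim that one of the following holds:
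\begin{itemize}
\item $S\cap Z$ is degenerate;
\item $Z$ is defined over $\Q$, and the set $S(Z)$ of points of $S\cap Z$ that are singular on $Z$ or violate \eqref{eq:cluster} is degenerate.
\end{itemize}
The proposition follows by applying the claim to $U$, then to the components of the resulting hypersurface section, and so on.

Let $t$ be the space of polynomials of degree at most $\delta$ that vanish on $Z$. These polynomials cut out $Z$. We may assume that every polynomial of degree at most $\delta$ vanishing on $S\cap Z$ lies in $t$, since otherwise $S\cap Z$ is degenerate. Then $t$ is a rational point of a Grassmannian, of height $O(\log X)$.

The possible pairs $\tau=(t,\Phi)$ lie in a constructible set independent of $X$. By Noetherian induction, it suffices to treat the $\tau$ in some dense open subset of a given smooth irreducible variety $\cT$ inside this set. Let $\cZ\to\cT$ be the family of the varieties $Z$, and fix a model of $\cT$. By Lemma \ref{lem:degree}, $\deg L_\tau\leqslant C_1\log X$ for some constant $C_1$.

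Let $m$ be a large integer. Let $W$ be a dense open subset of the $m$-fold fibre power of the smooth locus of $\cZ\to\cT$, with points $w=(\tau,x_1,\dots,x_m)$. Shrink $W$ so that each entry of each $\Phi(x_i-x_1)$ is either identically zero or invertible. Choose a model of $W$ on which the projections to $\cT$ and $U$ extend.

Let $P=L_w\cap\bigoplus_iT_{x_i}Z$, the kernel of $L_w\to T_\tau\cT$. Suppose the $x_i$ lie in $S$ and $w$ avoids the closed subset of Lemma \ref{lem:degree}, with $\eta$ small in terms of $m$. Then Lemma \ref{lem:functor}(a) gives
\[
\deg P\geqslant\deg L_w-\deg L_\tau-O_m(1)\geqslant-(C_1+1)\log X-O_m(1).
\]

Let $P'\subseteq P$ consist of the vectors $\partial=(\partial_1,\dots,\partial_m)$ that lie in $T_w^{\log}\otimes\Z_p$ for all $p\mid q$ and satisfy $\Phi\partial_1\equiv0\bmod q$. Its index is $\ll_m q^{n+1}$. Let $u$ be an entry of $\Phi(x_i-x_1)$, and let $\partial\in P'$. Either $u=0$, or $d\log u$ is a regular logarithmic form. So for $p\mid q$ outside a fixed finite set,
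\[
\partial u\in u(w)\Z_p\subseteq p\Z_p.
\]
Thus $\Phi\partial_i\equiv\Phi\partial_1\equiv0\bmod p$. A fixed multiple of $P'$ therefore maps, with bounded norm, onto a subgroup of finite index in $\bigoplus_i(L^\Phi_{x_i}\cap T_{x_i}Z)$. Hence
\[
\sum_{i=1}^m\deg(L^\Phi_{x_i}\cap T_{x_i}Z)\geqslant-C_2\log X-O_m(1),\qquad C_2=C_1+1+(n+1)C.
\]

The constant $C_2$ does not depend on $m$, so we may take $m>(C_2+1)/\eps$. The last inequality then fails on $\{\tau\}\times S(Z)^m$. This set therefore lies in the zero locus of a fixed polynomial $F(\tau,x_1,\dots,x_m)$ that is not identically zero on $W$. After shrinking $\cT$, no $F(\tau,\cdot)$ vanishes identically on $Z^m$.

Consider the restriction to $S(Z)$ of polynomial functions on $Z$ of degree at most $\deg F$. Its $m$-th tensor power kills $F(\tau,\cdot)$, so it is not injective. Thus $S(Z)$ is degenerate.
\end{proof}

We next show that a curve which moves in a family has short normal vectors.

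\begin{lemma}\label{lem:moving}
Fix $\delta$. Let $\Gamma\subset U$ be a geometrically irreducible curve of degree at most $\delta$, outside a certain finite set of curves independent of $X$. Then all but $O_\delta(1)$ small points $x\in\Gamma$ are smooth on $\Gamma$ and are such that $L_x/(L_x\cap T_x\Gamma)$ has a nonzero vector of norm at most $X^\eps$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ has more than $\delta^2$ small points. By B\'ezout's theorem, the point $t$ attached to $\Gamma$ as above is then rational and has height $O(\log X)$. Use Noetherian induction on subvarieties $\cT$ of the Grassmannian. Those of dimension zero give the finite set of exceptions, so let $\dim\cT>0$.

By weak toroidalization \cite[Thm.\ 1.1]{ADK}, a dominant morphism in characteristic zero becomes a toroidal morphism of smooth varieties after birational modifications, with any given proper closed subset of the source inside the boundary. Hence dense open subsets of $\cZ$ and $\cT$ have models such that $\cZ\to\cT$ satisfies Lemma \ref{lem:functor}(b) and $\cZ\to U$ extends. After shrinking $\cT$, the open subset of $\cZ$ omits $O(1)$ points of each fibre. We include the singular points among these.

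By Lemma \ref{lem:degree}, after shrinking $\cT$ again, $L_t$ has a nonzero vector $\partial$ of norm at most $X^{\eps/2}$. Lift a fixed multiple of $\partial$ to $L_{(t,x)}$ and project it to $U$. Up to another fixed multiple, this gives $\partial'\in L_x$ of norm $\ll X^{\eps/2}$.

Since $\partial$ is a nonzero tangent vector to the Grassmannian, some $F\in t$ has a derivative $\partial F\notin t$. The polynomial $\partial F$ has at most $\delta^2$ zeros on $\Gamma$. Differentiating the equation $F(x)=0$ on $\cZ$ shows that $dF(\partial')\neq0$ whenever $(\partial F)(x)\neq0$. At these points $\partial'\notin T_x\Gamma$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $0\leqslant a\leqslant1$, and let $S$ be a set of small points.
\begin{enumerate}
\item[(a)] If $U$ is a curve and $\deg L_x\leqslant a\log X$ for all $x\in S$, then $\#S\ll X^{a+O(\eps)}$.
\item[(b)] Suppose that for all $x\in S$, every sublattice of $L_x$ of rank at least $2$ has degree at most $a\log X$. Then $S$ has $\ll X^{a+O(\eps)}$ points outside a finite union of curves independent of $X$ and $S$.
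\end{enumerate}
The constants in the exponents depend only on $n$.
\end{proposition}
\begin{proof}
(a) By averaging, some prime $q\asymp X^{a+2\eps}$ is good for half of $S$. Split these points into $O(q)$ classes modulo $q$, and apply Proposition \ref{prop:cluster} with $\Phi$ the identity. Then $L_x^\Phi=qL_x$ violates \eqref{eq:cluster}, so every $Z_j$ is a point.

(b) Remove from $S$ the points on the exceptional curves of Lemma \ref{lem:moving}, where $\delta$ is the degree bound in Proposition \ref{prop:cluster}. Call a vector \emph{short} if its norm is at most $X^{2\eps}$. If the short vectors of $L_x$ span a lattice of rank at most $1$, then at most two of them are primitive. Otherwise the hypothesis shows that there are $\ll X^{a+2n\eps}$ of them.

Choose a prime $q\asymp X^{a+(2n+1)\eps}$ and a row vector $\Phi$ modulo $q$ at random. When $q$ is good for $x$, a given primitive vector of $L_x$ is killed by $\Phi$ modulo $q$ with probability $1/q$. So for some choice and for half of the $x\in S$, the prime $q$ is good and $L^\Phi_x$ contains no short primitive vector of $L_x$. Split these points into $q$ classes according to $\Phi x\bmod q$, and apply Proposition \ref{prop:cluster} to each class.

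Let $x\in S_j$ with $\dim Z_j>0$. By \eqref{eq:cluster}, $L_x^\Phi\cap T_xZ_j$ contains a nonzero short vector. This is a multiple of a short primitive vector of $L_x$, which is not in $L_x^\Phi$. Therefore $L_x^\Phi\cap T_xZ_j$ has index $q$ in $L_x\cap T_xZ_j$, and
\[
\deg(L_x\cap T_xZ_j)\geqslant\log q-\eps\log X>(a+\eps)\log X.
\]
By hypothesis $Z_j$ must be a curve. Moreover $L_x/(L_x\cap T_xZ_j)$ has no nonzero vector of norm at most $X^\eps$, as such a vector would give a sublattice of rank $2$ and degree greater than $a\log X$. Lemma \ref{lem:moving} now gives $\#S_j\ll1$. Hence $\#S\ll q$.
\end{proof}

\section{Heights and moduli}\label{sec:moduli}

For $f\in\cF_D(X)$, write $K=K_f$. Choose a surface $A_f/\Q$ in the isogeny class attached to $f$ on which $\cO_K$ acts. It has good reduction at $p\nmid N_f$ and purely toric reduction at $p\mid N_f$. All homomorphisms between semistable abelian varieties over $\Q$ are defined over $\Q$ \cite{Rib1}. Hence $\End_{\overline\Q}A_f=\cO_K$, and the geometric isogeny class of $A_f$ determines $f$ up to conjugation.

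Let $\cY_D$ be the disjoint union of the Hilbert modular surfaces of discriminant $D$, one for each narrow class of polarization modules \cite{vdG}. Then $A_f$ gives a point $y_f\in\cY_D(\Q)$.

Fixing the choices in Zarhin's trick on each component gives a finite morphism $A\mapsto(A\times A^\vee)^4$ from $\cY_D$ to $\cA_{16}$, the coarse moduli space of principally polarized abelian varieties of dimension $16$. Write $Y_D$ for its image, $x_f$ for the image of $y_f$, and $B_f=(A_f\times A_f^\vee)^4$. The map $f\mapsto x_f$ is at most two-to-one. If $h_f$ is the Faltings height of $A_f$, then that of $B_f$ is $8h_f$.

Fix a projective embedding of $\cA_{16}$ by Siegel modular forms. The Hodge line bundle pulls back to the eighth power of that of $\cY_D$. There are $O(D)$ components, each of volume $\ll\zeta_K(-1)\ll D^{3/2}$, so
\begin{equation}\label{eq:degY}
\deg Y_D\ll D^3.
\end{equation}
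Partition $\cA_{16}$ into finitely many smooth irreducible locally closed \emph{strata} $U$, each inside an affine chart. We arrange that the reduced preimage $U'$ of $U$ in the level $3$ moduli scheme $\cA_{16,3}$ is \'etale over $U$. Fix a model of each stratum.

\begin{lemma}\label{lem:cuspform}
If $D>5$, then each component of $\cY_D$ carries a nonzero cusp form of parallel weight $4$ with rational Fourier coefficients.
\end{lemma}
\begin{proof}
For $k=2,4$ consider the Eisenstein series \cite[\S I.6]{vdG}
\[
E_k=1+\frac4{\zeta_K(1-k)}\sum_{\xi}\sigma_{k-1}(\mathfrak n_\xi)\,q^\xi,
\]
which has constant term $1$ at every cusp. Here $\xi$ runs over the totally positive elements of a fractional ideal, and $\mathfrak n_\xi$ over the integral ideals of one narrow class. Suppose that the cusp form $E_2^2-E_4$ vanishes.

Take $\xi$ of least norm, and put $\mathfrak n=\mathfrak n_\xi$. Then $\xi$ is not a sum of two other indices. Also $\Nm\mathfrak n<\sqrt D$, by the reduction theory of indefinite binary quadratic forms. Comparing coefficients of $q^\xi$ and using the functional equation gives
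\[
\frac{\sigma_3(\mathfrak n)}{2\sigma_1(\mathfrak n)}=\frac{\zeta_K(-3)}{\zeta_K(-1)}=\frac{36D^2}{(2\pi)^4}\prod_{\mathfrak p}\frac1{1+\Nm\mathfrak p^{-2}}\geqslant\frac{36D^2}{(2\pi)^4}\,\frac{\zeta(4)^2}{\zeta(2)^2}=\frac{D^2}{100}.
\]
The left side is at most $(\Nm\mathfrak n)^2/2<D/2$, so $D<50$.

For the principal narrow class the left side is $\frac12$, which is impossible for $D\geqslant8$. The discriminants below $50$ with another narrow class are $12,21,24,28,33,40,44$. Each has exactly one other class, and it contains a prime of norm $2,3,2,3,2,2,2$ respectively. The left side is then at most $\frac72$, which excludes $D\geqslant21$. For $D=12$ it equals $\frac32$. But $2$ ramifies in this case, so the lower bound improves to $\frac54\cdot\frac{144}{100}=\frac95$.
\end{proof}

\begin{lemma}\label{lem:heights}
Let $f\in\cF_D(X)$.
\begin{enumerate}
\item[(a)] We have $h_f\geqslant\frac18\log N_f-O(1)$, uniformly in $D$.
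\item[(b)] If $D=5$, then $h_f\geqslant\frac15\log N_f-O(1)$.
\item[(c)] If $D>5$, then $h_f\geqslant\frac14\log N_f-O_D(1)$ unless $y_f$ lies on one of finitely many curves in $\cY_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \cite[Thm.\ A]{dJS}, a principally polarized semistable abelian variety over $\Q$ of dimension $g$ has Faltings height at least $\sum_pI_p\log p-O_g(1)$. Here $I_p$ is the mean of the squared norm over the Voronoi cell of the character lattice at $p$, for the monodromy pairing.

For $B_f$ and $p\mid N_f$, this lattice is integral of rank $16$, so the cell has volume at least $1$. Comparison with the ball of volume $1$ gives $I_p\geqslant\frac{16}{18}\cdot(8!)^{1/8}/\pi>1$.

(b) The narrow class number is $1$, so $A_f$ is principally polarized. It is geometrically simple, so Igusa's weight $10$ cusp form $\chi_{10}$ does not vanish at it \cite{Igu}. Normalize $\chi_{10}$ to have integer coefficients. Its Petersson norm is bounded, so $10h_f\geqslant\sum_pv_p(\chi_{10}(A_f))\log p-O(1)$.

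At $p\mid N_f$, the value is given by the Fourier expansion. Its terms have valuation at least $\Tr(\Xi Q)$, where $\Xi$ is positive definite and half-integral and $Q$ is the monodromy pairing. This integer is at least $2\sqrt{\det\Xi\det Q}\geqslant\sqrt3$, and hence at least $2$.

(c) Argue in the same way with the form of Lemma \ref{lem:cuspform}, away from its zeros. It is integral at all but finitely many primes and has bounded denominators at the rest. It has no constant terms, so its valuation is at least $1$ at every large $p\mid N_f$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f\in\cF_D(X)$, and let $U$ be the stratum containing $x_f$. Then $\hgt(x_f)\ll\log X$ and $D\leqslant(\log X)^{O(1)}$. Moreover every sublattice $P\subseteq L_{x_f}$ of rank $r$ satisfies \eqref{eq:key}. The implied constants are independent of $D$.
\end{proposition}
\begin{proof}
Write $x=x_f$, $B=B_f$, and $h^*=2+|h_f|$.

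\emph{The Lie algebra.} By the endomorphism estimate of Masser and W\"ustholz \cite{MW}, the discriminant of $\End B$ for the Rosati form is at most $(h^*)^{O(1)}$. Since $\End B$ is an order in $M_8(K)$, we get $D\leqslant(h^*)^{O(1)}$. By Minkowski's second theorem, $\End B$ also has a basis whose elements have norm at most $(h^*)^{O(1)}$.

Let $\Lie B$ be the Lie algebra of the N\'eron model, with the norm given by the polarization. It has rank $16$ and degree $-8h_f+O(1)$. The algebra $M_8(K)$ acts irreducibly on $\Lie B\otimes\Q$. Applying our basis to a shortest vector shows that all successive minima of $\Lie B$ agree up to a factor $(h^*)^{O(1)}$. Using a reduced basis, we conclude that every nonzero vector of $E=\Sym^2\Lie B$ has norm at least $e^{h_f}(h^*)^{-O(1)}$.

\emph{The Kodaira--Spencer map.} Choose a smooth compactification $V'$ of $U'$ with normal crossings boundary, a morphism $\pi:V'\to V$, and a morphism to a smooth toroidal compactification of $\cA_{16,3}$. The logarithmic tangent bundle of the latter is $\Sym^2\Lie$ of the universal semiabelian scheme \cite[Ch.\ IV]{FC}. Over $U'$ we obtain a fibrewise injective map
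\[
\kappa:\pi^*T_V(-\log\Delta)\longrightarrow\Sym^2\Lie.
\]
Logarithmic vector fields have bounded length in the Poincar\'e metric of a punctured polydisc. By the Schwarz lemma, $\kappa$ is therefore bounded for the Hodge metric. That metric and its dual grow at most logarithmically at the boundary, so $\kappa$ has no poles on $V'$. Hence $\kappa$ is integral at all large primes and has bounded denominators at the others.

Lift $x$ to a point $x'$ of $U'$ over $F=\Q(B[3])$. A fixed multiple of $\kappa$ maps $T_x^{\log}$ into $E\otimes\cO_F$.

Let $p\nmid N_f$ be large. Then $F$ is unramified at $p$, and $x'$ reduces into the interior $\cA_{16,3}$. By \eqref{eq:nu}, the vector $\nu_p(x')$ maps to $\nu_p(x)$ under $\pi$, and to $0$ in the tangent space of $\cA_{16,3}$. So $\kappa(\tilde\nu_p/p)$ is integral above $p$. It follows that a fixed multiple of $\kappa$ maps a sublattice of $L_x$ of index at most $N_f$ into $E\otimes\cO_F$.

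Let $P'$ be the intersection of $P$ with this sublattice. Write the image of a basis of $P'$ in a reduced basis of $E$. Some $r\times r$ minor is a nonzero algebraic integer, so it has a conjugate of absolute value at least $1$. Hence $\deg P'\leqslant-rh_f+O(\log h^*)$, and
\begin{equation}\label{eq:key2}
\deg P\leqslant\log N_f-rh_f+O(\log h^*).
\end{equation}

\emph{The height.} The comparison of Faltings and modular heights gives $\hgt(x)\ll h^*$. Let $Z\subseteq U$ be a smooth irreducible subvariety of positive dimension. Apply Lemma \ref{lem:degree} to $Z$, and bound the degree of its tangent lattice by Lemma \ref{lem:functor}(a) and \eqref{eq:key2}. This gives $h_f\leqslant2\log N_f+O_Z(1)$ for all $x_f\in Z$ outside a proper closed subset. By Noetherian induction, $h^*\ll\log X$ for all $f$. All three assertions follow.
\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $f\in\cF_D(X)$. The connected algebraic monodromy group of any irreducible curve in $Y_D$ through $x_f$ is $\operatorname{Res}_{K/\Q}\mathrm{SL}_2$. If such a curve lies in a stratum and has degree at most $\delta$, then $D\ll_\delta1$.
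\end{lemma}
\begin{proof}
Since $\End_{\overline\Q}A_f=\cO_K$, the derived Mumford--Tate group at $x_f$ is $\operatorname{Res}_{K/\Q}\mathrm{SL}_2$. This is the largest possible on $Y_D$, so it is also the generic one on the curve. The connected monodromy group is normal in it \cite[Thm.\ 1]{And}, and is nontrivial because the period map is nonconstant. The group $\operatorname{Res}_{K/\Q}\mathrm{SL}_2$ is almost simple over $\Q$, which proves the first assertion.

Curves of degree at most $\delta$ in $U$, and their preimages in $U'$, form finitely many topologically locally trivial families. They therefore have finitely many monodromy groups up to conjugacy. The $\Q$-group $\operatorname{Res}_{K/\Q}\mathrm{SL}_2$ determines $K$.
\end{proof}

\begin{lemma}\label{lem:curves}
For any fixed curve $\Gamma\subset\cY_D$, the number of $f\in\cF_D(X)$ with $y_f\in\Gamma$ is $\ll X^{7/12+\eps}$.
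\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is geometrically irreducible and contains infinitely many $y_f$. Let $V$ be its smooth projective model, of genus $g$. Let $s$ be the number of \emph{cusps}, that is, geometric points of $V$ not mapping into $\cY_D$. If $s=0$ then $N_f$ is bounded on $\Gamma$, so $s\geqslant1$. At any other point $P$, the projective local monodromy has finite order $m_P\leqslant6$. Let $k$ be the number of such $P$ with $m_P>1$, and put
\[
\chi=2g-2+s+\sum_P(1-1/m_P).
\]

Let $U\subset V$ be an affine open subset over which the parametrized objects have automorphism group $\{\pm1\}$. Bases of the $7$-torsion modulo $\pm1$ form a finite \'etale cover of $U$ over $\Q$. At a point $P$ that is not a cusp, its ramification index is $m_P$.

Inertia at $p\neq7$ acts unipotently on $A_f[7]$, so it acts through a $7$-group. By Abhyankar's lemma, at large primes $y_f$ therefore meets $P$ with multiplicity divisible by $m_P$. It meets a cusp at a large prime only if that prime divides $N_f$. Let $h$ be the height of $y_f$ for an ample $\Q$-divisor of degree $1$ on $V$. Then $h\ll\log X$ by Proposition \ref{prop:key}, and Lemma \ref{lem:degree} gives
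\[
\deg L_{y_f}\leqslant\min(\log X,sh)-\chi h+o(\log X).
\]
By Proposition \ref{prop:count}(a), it suffices to prove that $\chi\geqslant\frac5{12}s$. If $g\geqslant1$ or $s+k\geqslant4$, then $\chi\geqslant s/2$. So suppose $g=0$ and $s+k\leqslant3$.

Let $z_1,z_2$ be the two multivalued period maps to the upper half-plane. Let $\theta_i(P)$ be the local exponent of $z_i$ at $P$. It is $0$ at a cusp and a positive multiple of $1/m_P$ elsewhere. Counting zeros of the Kodaira--Spencer map gives
\[
0<2d_i=-2+\sum_P(1-\theta_i(P)),
\]
where $d_1,d_2$ are the normalized degrees of the two $K$-eigenlines of the Hodge bundle. These can be computed on the level $7$ cover. There the Hodge bundle and its $K$-action are defined over $\Q$, so the eigenlines are Galois conjugate and $d_1=d_2$.

Positivity forces $s+k=3$ and $\theta_i=1$ away from the three special points. The exponents at the special points have sum less than $1$, and this sum is the same for $i=1$ and $i=2$. If the two triples of exponents were equal, then $z_1$ and $z_2$ would have the same Schwarzian derivative. Their projective monodromy representations would be conjugate, contrary to Lemma \ref{lem:monodromy}.

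One special point is a cusp. The triples are forced to be equal if a second is a cusp, if a second has order $2$, or if the other two both have order $3$. In all remaining cases $s=1$ and $\chi\geqslant1-\frac13-\frac14=\frac5{12}$.
\end{proof}

\section{A family over a quadric}\label{sec:quadric}

This section does not use Theorem \ref{thm:vojta}. Let $K=\Q(\sqrt5)$ and $\cO=\cO_K$.

Elkies and Kumar \cite{EK} give birational coordinates $(m,n)$ on $\cY_5$; see also \cite[\S2.3]{CM2}. With
\[
30g+9=m^2-5n^2,\qquad6250h=m(30g+9)(15g+2)+9(250g^2+75g+6),
\]
the corresponding genus $2$ curve has Igusa--Clebsch invariants $(24g+6:9g^2:81g^3+18g^2+36h:4h^2)$. Cowan and Martin \cite[Thm.\ 1.1 and \S1.1]{CM2} show that its Mestre conic over $\Q(m,n)$ is
\[
x_1^2-5x_2^2+(m^2-5n^2-5)x_3^2=0.
\]

Let $\cQ\subset\mathbb P^4$ be the smooth quadric whose integer points are
\[
y=(\alpha,\beta,c)\in\Z[\sqrt5]^2\times\Z\quad\text{with}\quad\Nm\alpha-\Nm\beta=5c^2.
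\]
Set $m+n\sqrt5=\alpha^2\beta/(c\bar\alpha\bar\beta)$. Then $m^2-5n^2=\Nm\alpha/c^2$ and $m^2-5n^2-5=\Nm\beta/c^2$. So $g=G/c^2$ and $h=H/c^5$, where
\[
30G=\Nm\alpha-9c^2,\qquad6250H=\tfrac14\Tr(\alpha^3\beta^2)+9c(250G^2+75Gc^2+6c^4).
\]
The invariants become
\begin{equation}\label{eq:igusa}
(I_2:I_4:I_6:I_{10})=(24G+6c^2:9G^2:81G^3+18G^2c^2+36Hc:4H^2).
\end{equation}

\begin{lemma}\label{lem:fibres}
The locus $G=H=0$ in $\cQ$ has dimension at most $1$. So does each fibre of \eqref{eq:igusa} on $\cQ\setminus\{H=0\}$.
\end{lemma}
\begin{proof}
The map $(c,G,H)\mapsto(I_2,I_4,I_6,I_{10})$ is finite. Work on the affine cone over $\overline\Q$. Fixing $(c,G,H)$ amounts to fixing $c$, $\alpha\bar\alpha$, $\beta\bar\beta$, and $\alpha^3\beta^2+\bar\alpha^3\bar\beta^2$. The two norm conditions define a product of two conics. The last function is nonconstant on every component of this product, unless both norms vanish. In that case it is either nonconstant or zero on each component.

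So the fibre over $(c,G,H)\neq0$ has dimension at most $1$, and the fibre over $0$ has dimension at most $2$. Both assertions follow on projectivizing.
\end{proof}

In particular $\cQ$ dominates $\cY_5$. Since $-1$ is a norm from $K$, the Mestre conic has a point over $\Q(\cQ)$. So there is a genus $2$ curve over $\Q(\cQ)$ with invariants \eqref{eq:igusa}. The action of $\cO$ on its Jacobian is defined over the same field \cite[Prop.\ 2.1]{CM2}. Spread the curve out over a dense open $\cQ^\circ\subset\cQ\setminus\{H=0\}$, and write $A_y$ for the Jacobian at $y$.

\begin{lemma}\label{lem:reduction}
There are a closed subset $\Sigma\subset\cQ$ of dimension at most $1$ and an integer $M$ such that the following hold for primitive integer points $y\in\cQ^\circ$.
\begin{enumerate}
\item[(a)] Suppose $p\nmid M$ and $y\bmod p\notin\Sigma$. Then a quadratic twist of $A_y$ is semistable at $p$, and has good reduction if $p\nmid H(y)$.
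\item[(b)] For every prime $p$ there is a nonempty open subset of $\cQ^\circ(\Q_p)$ on which a quadratic twist of $A_y$ has purely toric reduction.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $A_y$ does not have potentially good reduction at $p$. Since $\cO$ acts on the character group of the torus in its stable reduction, that group has rank $2$. Galois acts on it through a finite subgroup of $K^\times$, and so through $\pm1$. A quadratic twist therefore has purely toric reduction.

Up to constants, the Siegel modular forms $\psi_4,\psi_6,\chi_{10},\chi_{12}$ are $I_4$, $I_2I_4-3I_6$, $I_{10}$, $I_2I_{10}$ \cite{Igu}. Hence \eqref{eq:igusa} defines a morphism from $\{G\neq0\}$ to the Satake compactification of $\cA_2$, and it sends $\{H=0\}$ to the boundary. The point
\[
(\alpha,\beta,c)=(-3-6\sqrt5,\ 2-6\sqrt5,\ 1)\in\cQ(\Q)
\]
has $G=-6$ and $6250H=-77004+77004=0$. Points that are $p$-adically close to it do not have potentially good reduction. This proves (b).

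Only finitely many points of $\cY_5$ have automorphisms other than $\pm1$. For large $p$, the points with this property in characteristic $p$ are their reductions. Let $\Sigma$ be the union of the closures of the corresponding fibres of \eqref{eq:igusa}, the locus $G=H=0$, and the locus $\Nm\alpha=\Nm\beta=0$. The last is a union of lines, so $\dim\Sigma\leqslant1$ by Lemma \ref{lem:fibres}.

Let $p$ be large and $y\bmod p\notin\Sigma$. If $p\mid H(y)$, then $p\nmid G(y)$, so $y$ reduces to the boundary and the first paragraph applies. If $p\nmid H(y)$, then the curve has potentially good reduction \cite{Liu}. Inertia acts through automorphisms of the reduced surface that preserve the polarization and the action of $\cO$. These are $\pm1$, so a quadratic twist has good reduction.
\end{proof}

\begin{lemma}\label{lem:isogeny}
Let $\Omega$ be a compact subset of the open set in Lemma \ref{lem:reduction}(b) for $p=7$. Consider the quadratic twists of the $A_y$, for $y\in\Omega\cap\cQ(\Q)$, that are semistable at $7$ and simple over $\Q$. Those in any one $\Q$-isogeny class give $O(1)$ points of $\cY_5$.
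\end{lemma}
\begin{proof}
Let $F$ be the unramified quadratic extension of $\Q_7$. Over $F$, each such surface is uniformized as $(\mathbb G_m\otimes\cO)/\cO q$ for some $q\in F^\times\otimes\cO$, a group we write additively. Its component group is $\cO/v(q)\cO$. The order of this group is bounded, because the thicknesses of the nodes of the stable curve are bounded on $\Omega$. So $v(q)\in\cO$ has $O(1)$ possible values up to units.

Let $q$ and $q'$ belong to isogenous surfaces. After conjugating one action of $\cO$ if necessary, the isogeny is $\cO$-linear. Then $aq=bq'$ for some nonzero $a,b\in\cO$. Thus $q$ and $v(q')$ determine $q'$ up to the torsion subgroup of $F^\times\otimes\cO$, which is finite.

This leaves $O(1)$ surfaces with $\cO$-action. Each has a unique $\cO$-linear principal polarization up to isomorphism, because totally positive units of $\cO$ are squares.
\end{proof}

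\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use the following facts about a nondegenerate indefinite integral quadratic form in five variables. By the circle method it has $\asymp T^3$ zeros in $[-T,T]^5$, and after scaling they equidistribute for a smooth measure on the real cone. Suppose the integral forms $F_1,F_2$ cut out a subvariety of codimension $2$ in the quadric. Then the proportion of zeros with $\gcd(F_1,F_2)=1$ tends to the product of the local densities \cite[Cor.\ 1.4]{BHB}.

\emph{Local conditions.} Choose such forms $F_1,F_2$ for $\cQ$, both vanishing on $\Sigma$. Enlarge $M$ so that $210\mid M$ and so that, for $p\nmid M$, the forms vanish on $\Sigma\bmod p$ and the local density is positive. These densities are $1-O(p^{-2})$.

The quadric is rational, so by Hilbert irreducibility there is $y_1\in\cQ^\circ(\Q)$ with $\End_{\overline\Q}A_{y_1}=\cO$ \cite{Noo}. Choose a large prime $\ell\nmid M$ at which the trace of Frobenius $a_\ell(A_{y_1})\in\cO$ is irrational. If $y$ is $\ell$-adically close to $y_1$, then $A_y$ has the same good reduction at $\ell$. In that case $A_y$ and its quadratic twists are simple over $\Q$.

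By weak approximation, choose a primitive $y_0\in\cQ^\circ$ that is $\ell$-adically close to $y_1$ and lies in the open set of Lemma \ref{lem:reduction}(b) for each $p\mid M$. We may assume that none of $F_1,F_2,c,\Nm\alpha,\Nm\beta$ vanishes at $y_0$. Let $M'$ be a large power of $M\ell$.

Restrict to the lattice $\Z y_0+M'\Z^5$, and divide $F_i$ by the part of $F_i(y_0)$ supported on primes dividing $M'$. The resulting forms are integral on this lattice. They are coprime at the primes dividing $M'$ exactly when $y$ is a unit multiple of $y_0$ modulo $M'$. The product of the local densities is therefore positive.

We obtain $\gg T^3$ primitive points $y$ of size $O(T)$ which are close to $y_0$ at each $p\mid M'$ and avoid $\Sigma$ modulo every other prime. After discarding a small proportion, we may also assume that $y\in\cQ^\circ$ and $|\Nm\alpha|\gg T^2$.

\emph{The level.} A quadratic character of $\Q$ can be given any prescribed ramification. By Lemma \ref{lem:reduction}, some quadratic twist of $A_y$ is therefore semistable everywhere and has good reduction at all $p\nmid M'H(y)$. It is simple, so by \cite{Rib2,KW} it corresponds to a weight $2$ newform with trivial character and field $K$. The level is squarefree and $\ll|H(y)|\ll T^5$.

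\emph{Multiplicities.} By Lemma \ref{lem:isogeny}, a given newform arises from $O(1)$ pairs $(g,h)$. Fix such a pair. At primes dividing $M'$, the valuations of $c,\Nm\alpha,\Nm\beta$ are those at $y_0$. No other prime divides both $\Nm\alpha$ and $\Nm\beta$.

If $p\nmid M'$ divides $c$, then $p\nmid\Nm\alpha$, and so $v_p(g)=-2v_p(c)$. If $p\nmid M'c$, then $v_p(g)\geqslant0$. Hence $g$ determines $c$ up to sign. Then $\Nm\alpha$, $\Nm\beta$, and $\Tr(\alpha^3\beta^2)$ are determined, which leaves two choices for $\alpha^3\beta^2$.

By coprimality there are $O(1)$ choices for the ideal $\alpha\cO$. Each has $O(1)$ generators with $|\alpha|,|\bar\alpha|\ll T$, since $|\Nm\alpha|\gg T^2$. Finally $\alpha$ determines $\beta$ up to sign. We have found $\gg T^3$ distinct newforms of level $\ll T^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix a stratum $U$. By Proposition \ref{prop:key}, the points $x_f\in U$ are small for a suitable absolute $C$. Let $\delta$ be the degree bound in Proposition \ref{prop:cluster}, and let $D_0\geqslant5$ be the resulting bound for $D$ in Lemma \ref{lem:monodromy}.

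\emph{Bounded discriminants.} Fix $D\leqslant D_0$. Put $a=\frac35$ if $D=5$, and $a=\frac12$ otherwise. Set aside the curves of Lemma \ref{lem:heights}(c). By \eqref{eq:key} and Lemma \ref{lem:heights}, every sublattice of $L_{x_f}$ of rank at least $2$ then has degree at most $(a+o(1))\log X$.

By Proposition \ref{prop:count}(b), all but $O(X^{a+O(\eps)})$ of the points $x_f$ lie on finitely many fixed curves. The preimages of these curves in $\cY_D$ have dimension at most $1$. They and the curves set aside contribute $O(X^{7/12+\eps})$ forms, by Lemma \ref{lem:curves}. This gives the required bound for each $D\leqslant D_0$.

\emph{Large discriminants.} Fix $D>D_0$, and let $S$ be the set of $x_f\in U$ with $f\in\cF_D(X)$. We may assume $D\leqslant(\log X)^{O(1)}$. By \eqref{eq:key} and Lemma \ref{lem:heights}(a), a sublattice of $L_{x_f}$ of rank $r$ has degree at most
\begin{equation}\label{eq:rank}
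\bigl(\max(0,1-r/8)+o(1)\bigr)\log X.
\end{equation}
No irreducible subvariety of $U$ of positive dimension and degree at most $\delta$ that meets $S$ is contained in $Y_D$. Otherwise, slicing it by hyperplanes through a point of $S$ would give a curve contradicting the choice of $D_0$.

Choose primes $q_1\asymp X^{5/24+2\eps}$ and $q_2\asymp X^{1/6}$ that are both good for half of $S$, and discard the other points. We apply Proposition \ref{prop:cluster} twice, with $\Phi$ the identity. In this case, for $r=\dim Z_j$, the inequality \eqref{eq:cluster} reads
\begin{equation}\label{eq:identity}
r\log q\leqslant\deg(L_x\cap T_xZ_j)+\eps\log X.
\end{equation}

By \eqref{eq:degY}, the set $S$ meets $\ll D^3q_1^2$ classes modulo $q_1$. For $q=q_1$, the bounds \eqref{eq:rank} and \eqref{eq:identity} force $r\leqslant2$. Intersecting the $Z_j$ with $Y_D$ shows that each class lies on a union of curves and points of total degree $\ll D^3$.

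Each class therefore splits into $\ll D^3q_2$ classes modulo $q_1q_2$. For $q=q_1q_2\asymp X^{3/8+2\eps}$, the same two bounds force $r\leqslant1$. Intersecting with $Y_D$ again shows that each of these classes has $\ll D^3$ points.

Altogether $\#S\ll D^9q_1^2q_2\ll D^9X^{7/12+4\eps}$. Summing over $D\leqslant(\log X)^{O(1)}$ and over the strata, and rescaling $\eps$, completes the proof.
\end{proof}

\begin{thebibliography}{SSW}
\bibitem[ADK]{ADK} D.~Abramovich, J.~Denef, and K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math.\ 142 (2013).
\bibitem[And]{And} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math.\ 82 (1992).
\bibitem[BHB]{BHB} T.~Browning and R.~Heath-Brown, \emph{The geometric sieve for quadrics}, Forum Math.\ 33 (2021).
\bibitem[CM1]{CM1} A.~Cowan and K.~Martin, \emph{Counting modular forms by rationality field}, arXiv:2301.10357.
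\bibitem[CM2]{CM2} A.~Cowan and K.~Martin, \emph{Moduli for rational genus 2 curves with real multiplication for discriminant 5}, arXiv:2206.05752.
\bibitem[Cow]{Cow} A.~Cowan, \emph{Conductor distributions of elliptic curves}, arXiv:2408.09745.
\bibitem[dJS]{dJS} R.~de Jong and F.~Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compositio Math.\ 158 (2022).
\bibitem[EK]{EK} N.~Elkies and A.~Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory 8 (2014).
\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[Igu]{Igu} J.~Igusa, \emph{Modular forms and projective invariants}, Amer.\ J.\ Math.\ 89 (1967).
\bibitem[JOP]{JOP} K.~Jeong, G.~Oh, and J.~Park, \emph{Counting elliptic curves over $\Q$ by conductor}, arXiv:2612.24983.
\bibitem[KW]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture (I), (II)}, Invent.\ Math.\ 178 (2009).
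\bibitem[Liu]{Liu} Q.~Liu, \emph{Courbes stables de genre 2 et leur sch\'ema de modules}, Math.\ Ann.\ 295 (1993).
\bibitem[MW]{MW} D.~Masser and G.~W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math.\ Z.\ 215 (1994).
\bibitem[Noo]{Noo} R.~Noot, \emph{Abelian varieties: Galois representation and properties of ordinary reduction}, Compositio Math.\ 97 (1995).
\bibitem[OAI]{OAI} OpenAI, preprint on Vojta's truncated height inequality, 2026. Theorem A is quoted here from \cite[Thm.\ 2.2]{JOP}.
\bibitem[Pas]{Pas} H.~Pasten, \emph{Arithmetic derivatives through geometry of numbers}, Canad.\ Math.\ Bull.\ 65 (2022).
\bibitem[Pey]{Pey} E.~Peyre, \emph{Libert\'e et accumulation}, Doc.\ Math.\ 22 (2017).
\bibitem[Rib1]{Rib1} K.~Ribet, \emph{Endomorphisms of semi-stable abelian varieties over number fields}, Ann.\ of Math.\ 101 (1975).
\bibitem[Rib2]{Rib2} K.~Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in Modular curves and abelian varieties, Birkh\"auser, 2004.
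\bibitem[SSW]{SSW} A.~N.~Shankar, A.~Shankar, and X.~Wang, \emph{Large families of elliptic curves ordered by conductor}, Compositio Math.\ 157 (2021).
\bibitem[vdG]{vdG} G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.
\bibitem[Voj]{Voj} P.~Vojta, \emph{A more general $abc$ conjecture}, Internat.\ Math.\ Res.\ Notices (1998).
\bibitem[Wat]{Wat} M.~Watkins, \emph{Some heuristics about elliptic curves}, Experiment.\ Math.\ 17 (2008).
\end{thebibliography}

\end{document}
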